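\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cAF}{\mathcal{AF}}
\newcommand{\II}{I\hspace{-0.1cm}I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{CMC foliations and Wick rotations of thin almost-Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

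\begin{abstract}
Given a closed surface $S$, let $\cAF$ be the space of almost-Fuchsian metrics on $S\times\R$. Thurston conjectured that each of them is foliated by closed surfaces of constant mean curvature. The published cases require the minimal surface to have small principal curvatures everywhere. We prove the conjecture assuming this only in the thick part of the minimal surface. In particular there is an $\epsilon>0$, independent of the genus, such that the conjecture holds for every almost-Fuchsian manifold whose minimal surface has a pants decomposition by curves shorter than $\epsilon$, and for every almost-Fuchsian manifold whose convex core has volume less than $\epsilon$.

The foliations satisfy uniform estimates away from two universal values of the mean curvature, $\pm1.304\ldots$, at which they can degenerate. As a consequence of the main result, the CMC Wick rotations of Scarinci and Schlenker are defined and symplectic on an open subset of $\cAF$ where the principal curvatures come arbitrarily close to $\pm1$. The general conjecture remains open.
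\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection*{Notations}

Throughout, $S$ is a closed oriented surface of genus at least $2$, $\cT$ is its Teichm\"uller space, and $M=S\times\R$. A surface in $M$ is an immersion of $S$ homotopic to the inclusion of $S\times\{0\}$. When $M$ carries a hyperbolic metric, we write $N$ for the unit normal of a surface, $I$ and $\II$ for its fundamental forms, $B=\nabla N$ for its shape operator and $H=\tr B$ for its mean curvature. We abbreviate ``constant mean curvature'' to CMC.

The letters $C$ and $c$ stand for positive constants. They may change from line to line, but depend neither on the genus nor on the metric. We write $A\asymp A'$ if $cA\leq A'\leq CA$.

\subsection{Almost-Fuchsian manifolds}\label{ssc:af}

The manifolds studied here were introduced by Uhlenbeck \cite{uhlenbeck}, and named in \cite{KS}.

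\begin{defi}
A quasifuchsian metric on $M$ is almost-Fuchsian if $M$ contains a minimal surface $\Sigma_0$ whose principal curvatures $\pm\mu$ satisfy $0\leq\mu<1$. The space of these metrics, up to isotopy, is called $\cAF$.
\end{defi}

The surface $\Sigma_0$ is embedded and unique, and $\II$ is the real part of a holomorphic quadratic differential $q$. Every conformal structure occurs, with curvature of every size: given a point of $\cT$, a differential $q\neq0$ and $k\in(0,1)$, some positive multiple of $q$ defines an almost-Fuchsian metric with $\max\mu=k$, see \cite[Section 4]{uhlenbeck}. Multiplying $q$ by a unit complex number changes neither $I$ nor $\mu$.

\subsection{Foliations by constant mean curvature surfaces}

In a Fuchsian manifold, the surface at distance $t$ from $\Sigma_0$ has constant mean curvature $2\tanh t$. The following definition keeps the main features of this example.

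\begin{defi}
A monotone CMC foliation is a diffeomorphism $S\times\R\to M$ sending each $S\times\{t\}$ to a surface $\Sigma_t$ of constant mean curvature $2\tanh t$. Its lapse $f$ is the normal component of $\partial_t$.
\end{defi}

By the maximum principle, every embedded CMC surface is then a leaf, so the foliation is unique. Thurston conjectured that every almost-Fuchsian manifold has one. A proof was announced in \cite{wang:foliations}, but the later papers \cite{SS,CMS,HLZ} treat the question as open.

Mazzeo and Pacard \cite{MP} constructed the foliation near infinity in any quasifuchsian manifold. Choudhury, Mazzoli and Seppi \cite{CMS} proved the conjecture in a neighborhood of the Fuchsian locus. Huang, Lin and Zhang \cite{HLZ} proved it when the $C^1$ norm of $\II$ is less than a small constant, at most $7\cdot10^{-6}$. We know of no published case in which $\max\mu$ may be close to $1$.

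\subsection{Curvature in the thin part}

Our main result removes every smallness condition from the thin part of $\Sigma_0$. Let $\inj(x)$ be the injectivity radius of $(\Sigma_0,I)$ at $x$.

\begin{defi}
For $\delta>0$, we call $\cAF_\delta\subset\cAF$ the open set of metrics such that $\mu(x)<\delta$ at every point $x\in\Sigma_0$ with $\inj(x)\geq\delta$.
\end{defi}

\begin{theorem}\label{tm:main}
There is a $\delta>0$, independent of the genus, such that every metric in $\cAF_\delta$ has a monotone CMC foliation.
\end{theorem}

This gives the conjecture under several hypotheses which involve no pointwise bound other than $\mu<1$.

\begin{cor}\label{cr:main}
There is an $\epsilon>0$, independent of the genus, such that an almost-Fuchsian manifold has a monotone CMC foliation as soon as one of the following holds:
\begin{enumerate}
\item its minimal surface has a pants decomposition by curves of length less than $\epsilon$,
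\item its minimal surface has area greater than $2\pi|\chi(S)|-\epsilon$,
\item its convex core has volume less than $\epsilon$.
\end{enumerate}
\end{cor}

By (1), Thurston's conjecture holds on the entire fibers of the projection $\cAF\to\cT$ over a neighborhood of each maximally pinched surface. On each such fiber, $\max\mu$ takes all values in $[0,1)$. Both statements are proved in Section \ref{sc:proofs}.

We do not obtain the whole conjecture. Our argument says nothing when $\mu$ is large at a point of the thick part.

\subsection{The critical mean curvature}

The foliations of Theorem \ref{tm:main} are not small perturbations of Fuchsian ones, and they do not satisfy uniform estimates. Uniformity fails at just one value of $|H|$.

Let $K$ and $E$ be the complete elliptic integrals of the first and second kind, as functions of the parameter (the square of the modulus). The function $2E-K$ has negative derivative, is positive at $1/2$, and tends to $-\infty$ at $1$. We write its zero as $m_c^2/(1+m_c^2)$, so that $m_c>1$, and set
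$$ t_c=\log m_c~,\qquad H_c=2\tanh t_c~. $$
Numerically $m_c\approx2.18$ and $H_c\approx1.304$. The number $m_c$ is already known as the stability threshold for hyperbolic helicoids, see Wang \cite{wang:stability}.

\begin{theorem}\label{tm:critical}
Let $\delta$ be as in Theorem \ref{tm:main}.
\begin{enumerate}
\item For every metric in $\cAF_\delta$ and $|t|\neq t_c$, the lapse on $\Sigma_t$ satisfies
$$ 1\leq f\leq C+\frac{C}{\big||t|-t_c\big|}~. $$
In particular, if $|t|<t_c$, the Teichm\"uller distance between $\Sigma_0$ and $\Sigma_t$ is bounded in terms of $t$ alone.
\item If $|t|>t_c$, this distance is unbounded on $\cAF_\delta$, in every genus.
\end{enumerate}
\end{theorem}

\subsection{Wick rotations}

Scarinci and Schlenker \cite{SS} consider the space $\cAF'$ of quasifuchsian metrics which have a unique CMC foliation. For $H\in(-2,2)$ and $H'\in\R$, their Wick rotation $W^{AdS}_{H,H'}$ sends such a metric to a maximal globally hyperbolic anti-de Sitter metric. It matches the conformal structure and the traceless second fundamental form of the leaf of mean curvature $H$ with those of the space-like surface of mean curvature $H'$. For $H'<-2$ they define a de Sitter version $W^{dS}_{H,H'}$ in the same way. They prove that these maps are symplectic on $\cAF'$, equipped with the imaginary part of the Goldman form. Theorem \ref{tm:main} says that $\cAF_\delta\subset\cAF'$, so it has the following consequence.

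\begin{cor}
The Wick rotations $W^{AdS}_{H,H'}$ and $W^{dS}_{H,H'}$ are defined and symplectic on $\cAF_\delta$, for all admissible $H$ and $H'$.
\end{cor}

\subsection{Outline of the argument}

A strictly stable CMC surface belongs to a local CMC foliation. We start from $\Sigma_0$ and have to show that stability is never lost. Around a short geodesic, each leaf is exponentially close to a surface invariant under a one-parameter group of isometries. This model depends on a complex number $p$, and it is stable when $|p|<m_c$. Initially $|p|$ is at most about $1$, but later it can come arbitrarily close to $m_c$. So a compactness argument is not enough.

Two quantities keep $|p|$ below $m_c$. The first is the complex length $\lambda$ of the geodesic, which does not depend on the leaf. The hypothesis $\mu<1$ gives $\re\lambda^2\geq0$, up to an error of higher order. The second is a ``width'', which measures how far the hyperbolic Gauss map travels across the collar. Its ratio to the length of the geodesic on the leaf is almost conserved, so it stays positive. An integral formula shows that these two conditions are incompatible with $|p|=m_c$. It also bounds $m_c-|p|$ from below by a quantity larger than all the errors.

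\subsection{Content of the paper}

Section \ref{sc:background} collects the equations of CMC surfaces and an inequality on complex lengths. Section \ref{sc:models} studies the invariant surfaces and contains the integral formula. In Section \ref{sc:collars} we compare collars with invariant surfaces. Section \ref{sc:flow} contains the estimates along the family of leaves, and Section \ref{sc:proofs} derives the results stated above.

\section{Background material}\label{sc:background}

We fix here the normalizations used later, and prove two elementary lemmas.

\subsection{CMC surfaces}

Let $\Sigma$ have constant mean curvature $2\tanh t$. The traceless part $\II_0$ of $\II$ is the real part of a holomorphic quadratic differential. In a conformal coordinate $z=x+iy$ we write
$$ g=\frac{I}{\cosh^2t}=e^{2u}|dz|^2~,\qquad \II_0=\cosh t\,\re q~,\qquad q=Q\,dz^2~,\qquad \mu=e^{-2u}|Q|~. $$
The principal curvatures are $(\sinh t\pm\mu)/\cosh t$. The Gauss equation says that $g$ has curvature $-1-\mu^2$, that is,
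\begin{equation}\label{eq:gauss}
u_{xx}+u_{yy}=e^{2u}+|Q|^2e^{-2u}~.
\end{equation}
Let $h$ be the hyperbolic metric conformal to $g$. If $\mu\leq\Lambda$, the maximum principle gives
\begin{equation}\label{eq:compare}
(1+\Lambda^2)^{-1}h\leq g\leq h~.
\end{equation}
Elliptic estimates on the universal cover then bound all derivatives of $g$ and $q$ in terms of $\Lambda$.

\subsection{The CMC flow}

Up to a constant factor, the Jacobi operator of $\Sigma$ is
$$ L=-\Delta_g+2(1-\mu^2)~. $$
The surface is strictly stable if the first eigenvalue of $L$ is positive. This holds as soon as there is a function $v>0$ with $Lv>0$, and it implies that $L^{-1}$ preserves positivity.

By the implicit function theorem, a strictly stable surface belongs to a unique smooth family of surfaces $\Sigma_t$ of mean curvature $2\tanh t$. We call this family the CMC flow, and parametrize it so that the velocity is normal, equal to $fN$. It is the Riemannian counterpart of the evolution in CMC time of \cite{moncrief}. The usual formulas $\partial_tI=2f\II$ and $\partial_tB=-\mathrm{Hess}_If+f(1-B^2)$ give
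\begin{equation}\label{eq:flow}
Lf=2~,\qquad \partial_tg=2(f-1)\tanh t\;g+\frac{2f}{\cosh t}\re q~.
\end{equation}
Since $L(f-1)=2\mu^2$, we have $f\geq1$. The traceless part $A$ of $\cosh t\,B$ has eigenvalues $\pm\mu$ and satisfies
$\partial_tA=-(\mathrm{Hess}_gf)_0/\cosh t-(2f-1)\tanh t\,A$. So for $t\geq0$, wherever $\mu>0$,
\begin{equation}\label{eq:mu}
\partial_t\mu\leq\frac{|\mathrm{Hess}_gf|}{\cosh t}~.
\end{equation}

\begin{lemma}\label{lm:flow}
Consider the CMC flow in a quasifuchsian manifold.
\begin{enumerate}
\item If it is defined on $[0,t_1)$, with $t_1<\infty$ and with $\mu$ and $f$ bounded, it extends beyond $t_1$.
\item There is a universal $T_0>0$ such that, if $\mu\leq1/4$ on $\Sigma_t$ for some $t\geq T_0$, the flow exists at all later times, with $\mu\leq1/2$ and $f\leq4/3$.
\item If it is defined on $\R$, it is a monotone CMC foliation.
\end{enumerate}
\end{lemma}

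\begin{proof}
(1) All covariant derivatives of $q$ and $f$ are bounded, so by \eqref{eq:flow} the surfaces converge smoothly as $t\to t_1$. The limit carries a positive solution of $Lf=2$, and is therefore strictly stable.

(2) As long as $\mu\leq1/2$ we have $L(4/3)\geq2$, so that $f\leq4/3$ and $|\mathrm{Hess}_gf|\leq C$. By \eqref{eq:mu}, $\max\mu$ increases by at most $C\int_{T_0}^\infty dt/\cosh t$. This is less than $1/4$ for large $T_0$, and (1) applies.

(3) The map $S\times\R\to M$ pulls the metric back to $f^2dt^2+I_t$, which is complete because $f\geq1$. So this map is a covering. It is also a homotopy equivalence, hence a diffeomorphism.
\end{proof}

\subsection{Frames and Gauss maps}\label{ssc:frames}

We identify $\mathbb H^3$ with the positive Hermitian matrices of determinant $1$, and set $P=\mathrm{diag}(1,-1)$. In a conformal coordinate, a CMC surface has a frame $\Psi$ with values in $\mathrm{SL}(2,\C)$, such that the position is $\Psi\Psi^*$ and the normal is $\Psi P\Psi^*$. The Gauss-Weingarten equations take the classical form (see e.g. \cite{DIK})
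\begin{equation}\label{eq:frame}
\Omega:=\Psi^{-1}d\Psi=\frac12\begin{pmatrix}
u_zdz-u_{\bar z}d\bar z & e^{u-t}dz-e^{-u}\bar Q\,d\bar z\\
e^{u+t}d\bar z+e^{-u}Q\,dz & u_{\bar z}d\bar z-u_zdz
\end{pmatrix}~.
\end{equation}
The endpoints of the normal geodesic define the hyperbolic Gauss maps $G_+=\Psi_{11}/\Psi_{21}$ and $G_-=\Psi_{12}/\Psi_{22}$ of Epstein \cite{epstein}. Along the CMC flow the normal turns with speed $|df|_I$, so the off-diagonal entries of $\Psi^{-1}\partial_t\Psi$ have modulus $|df|_I/2$.

\subsection{Complex lengths}

The ratio of twist to length of a short geodesic is known to affect minimal surfaces, see \cite{HW}. We need the following precise inequality. It is here that the bound $1$ on the principal curvatures is used in an essential way.

\begin{lemma}\label{lm:curve}
Consider a smooth closed curve of length $l\leq1$ and curvature at most $1$ in a hyperbolic $3$-manifold. Suppose that its holonomy has complex length $\lambda=\lambda_1+i\lambda_2$ with $\lambda_1>0$. Then $\re\lambda^2\geq-|\lambda|^4/l^2$.
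\end{lemma}

\begin{proof}
Lift the curve to the upper half-space, so that the holonomy is $(\zeta,x_3)\mapsto(e^\lambda\zeta,e^{\lambda_1}x_3)$, and parametrize it by hyperbolic arclength. Let $\mathbf e$ be the Euclidean unit tangent, $\mathbf k$ the upward unit vector, and $v=\mathbf e\cdot\mathbf k=(\log x_3)'$. The curvature is the Euclidean norm of $\mathbf e'+\mathbf k-v\mathbf e$, so the hypothesis reads
$$ |\mathbf e'|^2+2v'\leq v^2~. $$
The function $v$ is periodic, with integral $\lambda_1>0$. If $v\leq0$ at some point, then $v\leq0$ at all later points, so in fact $v>0$ everywhere. Dividing by $v$ and integrating over a period gives $\int|\mathbf e'|^2/v\leq\lambda_1$. By the Cauchy-Schwarz inequality, $\int|\mathbf e'|\leq\lambda_1$.

Start the period at a point where $v\leq\lambda_1/l$. After one period $\mathbf e$ has been rotated by $\lambda_2$ about $\mathbf k$, so $(1-v^2)(2-2\cos\lambda_2)\leq\lambda_1^2$. Hence
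$$ \lambda_2^2-\lambda_1^2\leq\frac{\lambda_2^4}{12}+\frac{\lambda_1^2\lambda_2^2}{l^2}\leq\frac{|\lambda|^4}{l^2}~. \qedhere $$
\end{proof}

\section{Invariant CMC surfaces}\label{sc:models}

This section deals with the solutions of \eqref{eq:gauss} which depend only on $x$. For $t=0$ they include the catenoids and helicoids of \cite{dCD}. The same solutions are used in \cite{NSS} to study the set where $\mu=1$.

\subsection{The models and their widths}

For $m\geq0$, let $u_m$ be the solution of $u''=e^{2u}+m^2e^{-2u}$ with $u(0)=u'(0)=0$. Setting $\sigma=e^{-2u_m}$, we have
\begin{equation}\label{eq:first}
u_m'^2=(1-\sigma)(1+m^2\sigma)/\sigma~.
\end{equation}
If $\sigma=\cos^2\vartheta$, then $dx=d\vartheta/\sqrt{1+m^2\cos^2\vartheta}$. So $u_m$ is defined on a bounded interval $(-X,X)$. We put
$$ r=X-|x|~. $$
For bounded $m$ we have $e^{u_m}\asymp1/r$, and $|u_m'|\asymp1/r$ near the endpoints.

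\begin{defi}
The model with parameters $(p,t)\in\C\times\R$ is the surface of mean curvature $2\tanh t$ given on $\{|x|<X\}$ by $Q=\bar p$ and $u=u_m(x)$, where $m=|p|$. We set
$$ n_-=pe^t~,\qquad n_+=-\bar pe^{-t}~,\qquad \chi=(1+n_-)(1+n_+)~. $$
\end{defi}

On the model, $\mu=m\sigma$, and \eqref{eq:frame} becomes $\Omega=U\,dx+V\,dy$ with
\begin{equation}\label{eq:UV}
U=\frac12\begin{pmatrix}0&e^{u-t}(1-n_-\sigma)\\ e^{u+t}(1-n_+\sigma)&0\end{pmatrix},\quad
V=\frac i2\begin{pmatrix}u'&e^{u-t}(1+n_-\sigma)\\ -e^{u+t}(1+n_+\sigma)&-u'\end{pmatrix}.
\end{equation}
By \eqref{eq:first}, $-4\det V=\chi$. So $\chi$ is the square of the complex length of the isometry induced by $y\mapsto y+1$.

For $n$ in the slit plane $\C'=\C\setminus(-\infty,-1]$, let
$$ \Phi_m(n)=\int_{-X}^X\frac{1-n\sigma}{1+n\sigma}\,dx~. $$

\begin{defi}
The widths of the model are $w_\pm=\re\Phi_m(n_\pm)$. Each is defined when $n_\pm\in\C'$.
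\end{defi}

The real part of the integrand is $(1-|n|^2\sigma^2)/|1+n\sigma|^2$, so $w_\pm>0$ when $|n_\pm|\leq1$. The integrands for $n_-$ and $n_+$ add up to $2u_m''/(u_m'^2+\chi)$. Therefore, if both widths are defined and $\chi\notin(-\infty,0]$,
\begin{equation}\label{eq:sum}
w_-+w_+=2\pi\re\chi^{-1/2}~.
\end{equation}
Finally, the substitution $\sigma=\cos^2\vartheta$ gives
\begin{equation}\label{eq:elliptic}
\Phi_m(m^2)=\frac{2}{\sqrt{1+m^2}}\,(2E-K)\Big(\frac{m^2}{1+m^2}\Big)~.
\end{equation}
This is positive for $m<m_c$, and has a simple zero at $m_c$.

\subsection{The lapse of a model}

For $m<m_c$, the lapse of the model is $1+\phi$, where $\phi$ is given by the next lemma.

\begin{lemma}\label{lm:phi}
If $m<m_c$, there is a function $\phi(x)\geq0$ on the model such that
$$ L\phi=2\mu^2~,\qquad \phi+r|\phi'|\leq\frac{Cr^2}{m_c-m}~. $$
\end{lemma}

\begin{proof}
Write $u=u_m$ and $\Phi=\Phi_m(m^2)$, so that $\Phi\asymp m_c-m$. Let
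$$ J(x)=1-u'(x)\int_x^X\frac{1-m^2\sigma}{1+m^2\sigma}\,dx~. $$
By \eqref{eq:first}, $(J/u')'=-(1+m^2)/u'^2$. Since $Lu'=0$, it follows that $LJ=0$. It also follows that, for $x>0$,
$$ J(x)=(1+m^2)\,u'(x)\int_x^X\frac{dx}{u'^2}~,\qquad J(-x)=J(x)+\Phi\,u'(x)~. $$
So $J>0$. Moreover $J+r|J'|$ is $O(r^2)$ for $x\geq0$, and $O(1/r)$ for $x\leq0$. The Wronskian of $J$ and $\check J(x)=J(-x)$ is $-2J'(0)=(1+m^2)\Phi$. As $2e^{2u}\mu^2=2m^2\sigma$, the function
$$ \phi(x)=\frac{2m^2}{(1+m^2)\Phi}\Big(J(x)\int_{-X}^x\check J\sigma+\check J(x)\int_x^XJ\sigma\Big) $$
solves the equation. The bound follows from $\sigma\asymp r^2$.
\end{proof}

\subsection{Positive width implies stability}

The following statement is the key point of the paper.

\begin{prop}\label{pr:key}
\begin{enumerate}
\item If $m=m_c$, $t\geq0$ and $\re\chi\geq0$, then $w_-<0$, except at $(p,t)=(m_c,t_c)$, where $w_-=\chi=0$.
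\item There are a constant $c_*>0$ and a neighborhood of $(m_c,t_c)$ in which the conditions
$$ w_-\geq0~,\qquad \re\chi\geq-c_*(w_-+|\chi|^2) $$
imply that $m_c-m\geq c_*(w_-+|t-t_c|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $p=e^{s+i\alpha}$ with $|\alpha|\leq\pi$, and put $\xi=t+i\alpha$ and $D=\sinh\xi-\sinh s$. Then $n_-=me^\xi$ and $\chi=2mD$. In both parts of the statement $\xi$ lies in the half-strip $\{t>0,\ |\alpha|<\pi/2\}$, which $\sinh$ maps biholomorphically onto the right half-plane. For fixed $s$ we can therefore regard $\Phi=\Phi_m(me^\xi)$ as a holomorphic function of $\xi$, or of $D$.

We first derive a differential equation for $\Phi$. The function $\psi=\log(m\sigma)$ satisfies
$$ \psi'^2=8m(\sinh s-\sinh\psi)~,\qquad \psi''=-4m\cosh\psi~. $$
Let $\Theta_\xi=\tanh\frac{\psi+\xi}{2}$, so that $\Phi=-\int\Theta_\xi\,dx$. Then
\begin{align*}
\cosh\xi\,\Theta_\xi+2D\,\partial_\xi\Theta_\xi+\frac{(\psi'\Theta_\xi)'}{4m}
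&=(\cosh\xi-\cosh\psi)\Theta_\xi+(\sinh\xi-\sinh\psi)(1-\Theta_\xi^2)\\
&=\sinh\xi-\sinh\psi~.
\end{align*}
Subtract the same identity at $\xi=s$, and integrate over $(-X,X)$. There is no boundary term, since $\psi'(\Theta_\xi-\Theta_s)=O(r)$. We obtain
$$ \cosh\xi\,\Phi+2D\,\partial_\xi\Phi=\cosh s\;\Phi_m(m^2)-2XD~. $$

Now let $m=m_c$, that is, $s=t_c$. The equation becomes $\Phi+2D\,\partial_D\Phi=-2XD/\cosh\xi$. Integrating $\frac{d}{d\tau}\big(\tau\Phi(\tau^2D)\big)$ from $0$ to $1$ gives
\begin{equation}\label{eq:formula}
\Phi=-2X\int_0^1\frac{\tau^2D}{\cosh\xi_\tau}\,d\tau~,\qquad\text{where}\quad \sinh\xi_\tau=\sinh t_c+\tau^2D~.
\end{equation}
Suppose that $\re D\geq0$ and $D\neq0$. By symmetry we may assume that $\im D\geq0$. If $D$ is real, the integrand is positive. Otherwise $\arg D\in(0,\pi/2]$ and $\arg\cosh\xi_\tau\in(0,\pi/2)$ for $\tau>0$, so the integrand has positive real part. This proves (1).

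For (2), use $(s,D)$ as coordinates near $(t_c,0)$. Expanding \eqref{eq:formula} gives $\Phi=-b_1D+b_2D^2+O(|D|^3)$ at $s=t_c$, with
$$ b_1=\frac{2X}{3\cosh t_c}>0~,\qquad b_2=\frac{2X\sinh t_c}{5\cosh^3t_c}>0~. $$
By \eqref{eq:elliptic}, $\partial_sw_-<0$ at $(t_c,0)$. So $w_-(s,D)=w_-(t_c,D)+b\,(t_c-s)$, where $b=b(s,D)\asymp1$. Since $\re D^2=2(\re D)^2-|D|^2$, this can be written
$$ b\,(t_c-s)=w_-+\big(b_1+O(|D|)\big)\re D+\big(b_2+O(|D|)\big)|D|^2~. $$
If $c_*$ and the neighborhood are small, the two conditions make the right-hand side at least $c(w_-+|\re D|+|D|^2)$. Finally $t-s=\re D/\cosh s+O(|D|^2)$, so that $|t-t_c|\leq C(t_c-s)$. The result follows after decreasing $c_*$.
\end{proof}

\subsection{Choice of two constants}

The next two lemmas define universal constants $T$ and $\eta$, which stay fixed afterwards.

\begin{lemma}\label{lm:T}
There is a $T>\max(T_0,t_c)$ such that, if $t=T$, $1/5\leq m\leq m_c$ and $\re\chi\geq0$, then $n_-\in\C'$, $|n_-|>2$ and $w_-<0$.
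\end{lemma}

\begin{proof}
We have $\re\chi=1-m^2+2\sinh t\,\re p$. For large $t$ the hypotheses force $\re p\geq-m/2$. So $n_-$ tends to infinity with $t$ inside the sector $|\arg n|\leq2\pi/3$. There the integrand of $\Phi_m$ is bounded, and it tends to $-1$ uniformly away from $\pm X$.
\end{proof}

Let $\cK$ be the compact set of parameters with $m\leq m_c$, $0\leq t\leq T$ and $\re\chi\geq0$.

\begin{lemma}\label{lm:eta}
There is an $\eta\in(0,1/2)$ with $1+\eta<m_c$ such that the following holds on $\cK$.
\begin{enumerate}
\item If $|1+n_-|\leq\eta$, then $\re n_+>0$ and $w_+>0$.
\item If $|1+n_-|\geq\eta$, then $n_-\in\C'$. If moreover $t=0$ or $|1+n_-|=\eta$, then $w_->0$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $n_-=-1$ we have $n_+=e^{-2t}\in(0,1]$, so (1) holds for small $\eta$ by continuity. If $n_-<-1$ then $n_+>0$ and $\chi<0$, which is excluded on $\cK$. If $t=0$, the condition $\re\chi\geq0$ says that $|n_-|\leq1$, so $w_->0$. If $|1+n_-|=\eta$, then $0<|\chi|\leq3\eta$ and $\re\chi^{-1/2}\geq(6\eta)^{-1/2}$. As $w_+$ is bounded, \eqref{eq:sum} gives $w_->0$ for small $\eta$.
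\end{proof}

\section{Collars are close to invariant surfaces}\label{sc:collars}

In this section $\Sigma$ is a CMC surface in a quasifuchsian manifold, with $0\leq t\leq T$ and $\mu\leq m_c+1$. We consider a simple closed geodesic $\gamma$ of $h$ whose length $\ell$ is small, and work on the annular cover of $\Sigma$ associated to $\gamma$.

\subsection{The metric and the quadratic differential}

We begin by attaching a model to $\gamma$.

\begin{lemma}\label{lm:collar}
There are a number $a\asymp\ell$, a parameter $p$ with $m=|p|\leq m_c+2$, and a conformal coordinate $z\sim z+ia$ on the annular cover, with the following properties. The two ends of the cover are at $x=\pm X+O(a)$. On the cylinder $\cA=\{r\geq C_1a\}$, where $C_1$ is a large constant,
\begin{equation}\label{eq:collar}
|u-u_m|+a|\nabla(u-u_m)|+a^2|Q-\bar p|\leq C\cE~,\qquad \cE=e^{-cr/a}~.
\end{equation}
Moreover $a$, $p$ and $\cA$ depend continuously on $\Sigma$.
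\end{lemma}

\begin{proof}
Start with the coordinate in which the cover is $\{|x|<\pi/2\}$, with $z\sim z+i\ell$ and $h=|dz|^2/\cos^2x$. Put $\rho=\pi/2-|x|$. By \eqref{eq:compare}, $e^u\asymp1/\rho$ and $|Q|\leq C/\rho^2$.

Expand $Q=\sum Q_je^{2\pi jz/\ell}$. Estimating $Q_0$ on the circle $x=0$, and the other coefficients on the circles $\rho=\ell/2$, gives $|Q_0|\leq C$ and
$$ |Q-Q_0|\leq C\ell^{-2}e^{-\rho/\ell}\qquad\text{for }\rho\geq\ell~. $$
Let $F(u,Q)$ be the right-hand side of \eqref{eq:gauss}. For any $\tilde u$ at bounded distance from $u$, it follows that
\begin{equation}\label{eq:lip}
|F(u,Q)-F(\tilde u,Q_0)|\leq C\rho^{-2}|u-\tilde u|+C\ell^{-2}e^{-\rho/\ell}~.
\end{equation}
From now on let $\rho\geq C_0\ell$, with $C_0$ so large that the coefficient $C\rho^{-2}$ is at most $\ell^{-2}/2$.

Let $\hat u(x)$ be the mean of $u$ on the circle of abscissa $x$, and let $\nu(x)$ be the quadratic mean of $u-\hat u$. Where $\nu>0$, Wirtinger's inequality and \eqref{eq:lip} give
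$$ \nu''\geq4\ell^{-2}\nu-C\ell^{-2}e^{-\rho/\ell}~. $$
Since $\nu$ is bounded, comparison with a multiple of $e^{-\pi/2\ell}\cosh(x/\ell)$ shows that $\nu\leq Ce^{-\rho/\ell}$.

Let $u_*$ solve $u_*''=F(u_*,Q_0)$, with the same Cauchy data as $\hat u$ at $x=0$. As long as $|\hat u-u_*|\leq1$, averaging \eqref{eq:lip} gives
$$ |(\hat u-u_*)''|\leq\tfrac12\ell^{-2}|\hat u-u_*|+C'\ell^{-2}e^{-\rho/\ell}~. $$
Integrating outwards from $x=0$ yields $|\hat u-u_*|\leq2C'e^{-\rho/\ell}$. So the proviso holds on $\{\rho\geq C_0'\ell\}$, for a larger constant $C_0'$. By \eqref{eq:lip} and interior estimates on discs of radius $\ell$,
$$ |u-u_*|+\ell|\nabla(u-u_*)|\leq Ce^{-\rho/\ell}\qquad\text{for }\rho\geq(C_0'+1)\ell~. $$

On this interval $u_*$ is strictly convex and $e^{u_*}\asymp1/\rho$. It therefore has an interior minimum, at a point $x_0$ where $\rho\asymp1$. The change of coordinate $z\mapsto e^{u_*(x_0)}(z-x_0)$ turns $(u_*,Q_0)$ into a pair $(u_m,\bar p)$ with $m=|p|$, and the period into $a=e^{u_*(x_0)}\ell$. The number $m$ is close to the value of $\mu$ at $x_0$. Since $e^{u_m}\asymp1/r$, we have $r\asymp\rho$ on the whole interval, and all the assertions follow.
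\end{proof}

Powers of $r/a$ can be absorbed in $\cE$ by decreasing $c$, and we do so without comment. For instance \eqref{eq:collar} gives
\begin{equation}\label{eq:mucollar}
|\mu-m\sigma|\leq C\cE\qquad\text{on }\cA~.
\end{equation}
For large $C_1$ the cylinder $\cA$ lies in the standard collar of $\gamma$, so it embeds in $\Sigma$, and the cylinders of distinct short geodesics are disjoint (see \cite[Chapter 4]{buser}).

Given a point $o$ of the annular cover, let $l(o)$ be the $g$-length of the shortest loop at $o$ homotopic to $\gamma$. By \eqref{eq:compare},
\begin{equation}\label{eq:loop}
l(o)\asymp a/r\quad\text{on }\cA~,\qquad l(o)\geq c\quad\text{outside }\cA~.
\end{equation}

\subsection{The holonomy and the Gauss maps}

We normalize the holonomy of $\gamma$ to be $\zeta\mapsto e^\lambda\zeta$, with $\re\lambda>0$ and $|\im\lambda|\leq\pi$. The next lemma gives the geometric meaning of $\chi$ and of the widths.

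\begin{lemma}\label{lm:holonomy}
We have
\begin{equation}\label{eq:lambda}
\lambda^2/a^2=\chi+O(e^{-c/a})~.
\end{equation}
Now choose a sign, and suppose that $n_\pm$ lies in a fixed compact subset of $\C'$. Then $G_\pm$ omits $0$ and $\infty$ on $\cA$, and
$$ Z=\re\Big(\mp\frac i\lambda\log G_\pm\Big) $$
is a function on $\cA$, defined up to an additive constant. If $o,o'\in\cA$ satisfy $x(o)<0<x(o')$ and $r=O(a)$ at both points, then
\begin{equation}\label{eq:width}
Z(o')-Z(o)=w_\pm/a+O(1)~.
\end{equation}
At such points, $|\partial_tZ|\leq C|df|_g$ under the CMC flow.
\end{lemma}

\begin{proof}
By \eqref{eq:frame} and \eqref{eq:collar}, $\Omega=U\,dx+V\,dy+O(\cE/a)$, with $U$ and $V$ as in \eqref{eq:UV}. The matrix $aV=O(a/r)$ is small on $\cA$ if $C_1$ is large. Integrating along a vertical period shows that $\Psi(z)^{-1}\Psi(z+ia)$ is close to the identity, with logarithm
$$ Y=aV+O(\cE)~. $$
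By equivariance, $Y=\frac\lambda2\Psi^{-1}P\Psi$. So $\lambda^2=-4\det Y$, and evaluating at $x=0$ gives \eqref{eq:lambda}.

The same expression gives $Y_{12}=\lambda\Psi_{12}\Psi_{22}$ and $Y_{21}=-\lambda\Psi_{11}\Psi_{21}$. Since $\det\Psi=1$, it follows that
\begin{equation}\label{eq:dG}
d\log G_-=\lambda\,\Omega_{12}/Y_{12}~,\qquad d\log G_+=\lambda\,\Omega_{21}/Y_{21}~.
\end{equation}

We treat the sign $-$, the other case being identical. The hypothesis gives $|aV_{12}|\asymp a/r$, hence $|Y_{12}|\asymp a/r$ for large $C_1$. So $G_-$ omits $0$ and $\infty$. By \eqref{eq:dG}, $\partial_y\log G_-=O(|\lambda|/a)$. Over a vertical period $\log G_-$ therefore increases by exactly $\lambda$. So $Z$ is single-valued, with bounded oscillation on each circle. Moreover
$$ a\,\partial_xZ=\re\frac{1-n_-\sigma}{1+n_-\sigma}+O(\cE)~. $$
Since $\int\cE\,dx=O(a)$, integration gives \eqref{eq:width}.

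Finally, \eqref{eq:dG} also holds for derivatives in $t$, with $\Psi^{-1}\partial_t\Psi$ in place of $\Omega$. Where $r=O(a)$ we have $|Y_{12}|\geq c$, and the last claim follows from Section \ref{ssc:frames}.
\end{proof}

\section{The CMC flow remains stable}\label{sc:flow}

We now fix a metric in $\cAF_\delta$ and follow the CMC flow from its minimal surface, for $0\leq t\leq T$. All statements are made for $\delta$ small enough, and $o(1)$ denotes a quantity tending uniformly to $0$ with $\delta$.

\subsection{Necks and body}

Let $\Gamma$ be the set, possibly empty, of simple closed geodesics of hyperbolic length at most $3\delta$ on $\Sigma_0$. We keep these homotopy classes fixed along the flow. Suppose that, on $\Sigma_t$,
\begin{itemize}
\item[(a)] $\mu\leq m_c+1$, and each $\gamma\in\Gamma$ has hyperbolic length at most $\sqrt\delta$.
\end{itemize}
Lemma \ref{lm:collar} then gives parameters $a$ and $p$ for each $\gamma\in\Gamma$. The \emph{neck} of $\gamma$ is the part $\{r>a^{2/3}\}$ of its cylinder, and the \emph{body} is the complement of the necks. Let $\beta(t)$ be the maximum of $\mu$ on the body.

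\begin{defi}
The surface $\Sigma_t$ is controlled if it satisfies (a) and
\begin{itemize}
\item[(b)] $m_c-m\geq a$ for each $\gamma\in\Gamma$,
\item[(c)] $\beta(t)\leq1/4$.
\end{itemize}
\end{defi}

The minimal surface is controlled, with strict inequalities. Indeed (a) is clear, and $m\leq1+o(1)$ by \eqref{eq:mucollar}. At a point of the body with $\inj\geq\delta$ we have $\mu<\delta$. Any other point of the body lies on an essential loop of hyperbolic length less than $3\delta$. It therefore belongs to the cylinder of some $\gamma\in\Gamma$, with $ca/\delta\leq r\leq a^{2/3}$, and $\mu=o(1)$ there by \eqref{eq:mucollar}. So
\begin{equation}\label{eq:beta0}
\beta(0)=o(1)~.
\end{equation}

In the rest of this section we show that (a), (b) and (c) improve themselves.

\subsection{The lapse}

The lapse can be very large on a neck, but this has almost no effect on the body.

\begin{lemma}\label{lm:lapse}
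A controlled surface is strictly stable. Its lapse satisfies $f\leq\max\{(1-\beta^2)^{-1},1+o(1)\}$ on the body, and $f\leq C/(m_c-m)$ on each neck.
\end{lemma}

\begin{proof}
Choose a smooth function $\varphi:\R\to[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $v=1$ on the body, and let $v=1+\varphi(r/a^{2/3})\,\phi$ on each neck, with $\phi$ given by Lemma \ref{lm:phi}.

First compute $Lv$ in the model. It equals $2$ where $r\geq2a^{2/3}$. Where $a^{2/3}\leq r\leq2a^{2/3}$, we have $\mu=o(1)$, and (b) gives $\phi+r|\phi'|\leq Cr^2/a\leq Ca^{1/3}$. So $Lv=2+o(1)$ there.

On the whole neck, $v$ and $r^2v''$ are $O(1/a)$, while $\cE\leq\exp(-ca^{-1/3})$. By \eqref{eq:collar}, passing from the model to $\Sigma_t$ changes $Lv$ by $o(1)$. On the body, $Lv\geq2(1-\beta^2)$. So $Lv>0$ everywhere, the surface is strictly stable, and $f\leq2v/\min Lv$.
\end{proof}

\subsection{The body}

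From now on we suppose that the flow is defined and controlled on an interval $[0,t_1]\subset[0,T]$.

\begin{lemma}\label{lm:body}
We have $\beta\leq1/5$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$, and consider a time at which $\beta\geq\kappa$. By \eqref{eq:mucollar} there is an $R$, depending on $\kappa$, such that $\mu<\kappa$ where $Ra\leq r\leq a^{2/3}$. For small $\delta$, any point of the body with $\mu=\beta$ is therefore at distance more than $1$ from the necks.

On the unit ball around such a point, in the universal cover, we have $\mu\leq\beta$, and $0\leq f-1\leq2\beta^2$ by Lemma \ref{lm:lapse}. Cauchy's estimates bound the derivatives of $\mu^2$ by $C\beta^2$ on a smaller ball. Interior estimates for the equation $(2-\Delta_g)(f-1)=2\mu^2f$ then give $|\mathrm{Hess}_gf|\leq C\beta^2$ at the center, with $C$ independent of $\kappa$.

By \eqref{eq:mu}, the upper right derivative of $\beta$ is at most $C\beta^2/\cosh t$ whenever $\beta\geq\kappa$. With \eqref{eq:beta0}, this gives $1/\beta\geq1/\kappa-C\pi/2$, which is at least $5$ if $\kappa$ is small.
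\end{proof}

\subsection{The width is almost conserved}

Fix $\gamma\in\Gamma$, and let $a_0\leq C\delta$ be the value of $a$ at $t=0$. The complex length $\lambda$ does not depend on $t$, and $|\lambda|\leq Ca$ at all times by \eqref{eq:lambda}.

The geodesic of $(\Sigma_0,I)$ homotopic to $\gamma$ has length $\asymp a_0$, and its curvature in $M$ is less than $1$. Lemma \ref{lm:curve} gives
\begin{equation}\label{eq:nehari}
\re\lambda^2\geq-C|\lambda|^4/a_0^2~.
\end{equation}
At $t=0$ we have $\re\chi=1-m^2\geq-o(1)$, so also $\re\lambda^2\geq-o(1)a_0^2$. The geometric mean of these two bounds is $\re\lambda^2\geq-o(1)|\lambda|^2$. By \eqref{eq:lambda}, $\re\chi\geq-o(1)$ at all times. Since $m\leq m_c$ by (b),
\begin{equation}\label{eq:nearK}
(p,t)\ \text{ stays at distance } o(1) \text{ from } \cK~.
\end{equation}
By compactness, the conclusions of Lemma \ref{lm:eta} therefore hold along the flow, with uniform constants.

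\begin{lemma}\label{lm:conserved}
On any time interval where $|1+n_-|\geq\eta$, the oscillation of $w_-/a$ is at most $C$. On any time interval where $|1+n_-|\leq\eta$, the oscillation of $w_+/a$ is at most $C$.
\end{lemma}

\begin{proof}
On the body $f\leq2$, so by \eqref{eq:flow} the logarithmic derivative of the length of a curve in the body is bounded by some $C_2$. By \eqref{eq:loop} there is a $c_1\in(0,1)$ such that, if $l(o)\leq c_1$, the unit ball around $o$ lies in $\cA$.

At $t=0$, choose points $o$ and $o'$ in the two halves of $\cA$ with $l=c_1e^{-C_2T}$, and let them move with the normal flow. As long as $l\in[c_1e^{-2C_2T},c_1]$ at one of these points, the unit ball around it lies in a region $\{C_1a\leq r\leq Ca\}$. This region is in the body, so $|\partial_t\log l|\leq C_2$. It follows that $l$ stays in this interval up to time $t_1$.

Thus $o$ and $o'$ remain in their halves of $\cA$, with $r=O(a)$, and $|df|_g\leq C$ at both points by interior estimates. On a time interval as in the statement, Lemma \ref{lm:holonomy} applies with the corresponding sign. It shows that $Z(o')-Z(o)$ has bounded derivative in $t$, and differs from $w_\pm/a$ by a bounded amount.
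\end{proof}

\begin{cor}\label{cr:width}
On $[0,t_1]$ we have $a\leq Ca_0$. Moreover $w_-\geq ca/a_0$ whenever $|1+n_-|\geq\eta$.
\end{cor}

\begin{proof}
Given $t$, let $t'\leq t$ be the last time at which $|1+n_-|=\eta$, or $t'=0$ if there is none. Let $w=w_-$ if $|1+n_-|\geq\eta$ at time $t$, and $w=w_+$ otherwise.

At time $t'$ we have $w\geq c$, by Lemma \ref{lm:eta}. We also have $a\leq Ca_0$. This is clear if $t'=0$, and otherwise $|\chi|\geq c$, so that $a\leq C|\lambda|\leq Ca_0$. Lemma \ref{lm:conserved} on $[t',t]$ now shows that, at time $t$,
$$ w/a\geq c/a_0-C\geq c/(2a_0)~. $$
Since $w$ is bounded, both claims follow.
\end{proof}

\subsection{The necks}

We can now improve (b), by a factor of order $1/\delta$.

\begin{prop}\label{pr:margin}
On $[0,t_1]$ we have $m_c-m\geq c\,(a/a_0+|t-t_c|)$. If $t_1=T$, then $m<1/5$ at time $T$.
\end{prop}

\begin{proof}
Suppose first that $(p,t)$ lies in a small fixed open neighborhood $\mathcal U$ of $(m_c,t_c)$. By Corollary \ref{cr:width}, $a/a_0\leq Cw_-$. Together with \eqref{eq:lambda} and \eqref{eq:nehari}, this gives
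$$ \re\chi\geq-C(a/a_0)^2|\chi|^2-Ce^{-c/a}\geq-Cw_-^2|\chi|^2-o(1)\,w_-~. $$
As $w_-$ vanishes at $(m_c,t_c)$, we can choose $\mathcal U$ so that $Cw_-^2\leq c_*$ on it. Proposition \ref{pr:key}(2) then applies, and gives the inequality.

Outside $\mathcal U$ we claim that $m_c-m\geq c$. This is enough, because $a/a_0$ and $t$ are bounded. If the claim fails, a sequence of counterexamples with $\delta\to0$ converges, by \eqref{eq:nearK}, to a point of $\cK\setminus\mathcal U$ with $m=m_c$. There $|n_-|\geq m_c>1+\eta$, so $w_-\geq0$ by Corollary \ref{cr:width}. This contradicts Proposition \ref{pr:key}(1).

In the same way, a sequence with $m\geq1/5$ at time $T$ would converge to a point of $\cK$ to which Lemma \ref{lm:T} applies. At this point $|n_-|>2$ and $w_-<0$, which again contradicts Corollary \ref{cr:width}.
\end{proof}

\section{CMC foliations}\label{sc:proofs}

It remains to assemble the estimates of Section \ref{sc:flow}.

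\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $t_1$ be the supremum of the $t\in[0,T]$ such that the CMC flow is defined and controlled on $[0,t]$. It is positive, since $\Sigma_0$ satisfies (a), (b) and (c) strictly. On $[0,t_1)$ the lapse is at most $2$ on the body, and at most $C/a\leq C/|\lambda|$ on each neck. So the flow extends beyond $t_1$ by Lemma \ref{lm:flow}(1), and $\Sigma_{t_1}$ is controlled by continuity.

At time $t_1$ all three conditions are again strict:
\begin{itemize}
\item the curves of $\Gamma$ have length at most $C\delta<\sqrt\delta$, by Corollary \ref{cr:width},
\item $m_c-m\geq ca/\delta>a$, by Proposition \ref{pr:margin},
\item $\mu\leq1/5$ on the body, by Lemma \ref{lm:body}, and $\mu\leq m_c+o(1)$ on the necks, by \eqref{eq:mucollar}.
\end{itemize}
So $t_1=T$. By Lemma \ref{lm:body}, Proposition \ref{pr:margin} and \eqref{eq:mucollar}, $\mu\leq1/4$ on all of $\Sigma_T$. Lemma \ref{lm:flow}(2) extends the flow to $[0,\infty)$. Reversing the normal extends it to $(-\infty,0]$, and Lemma \ref{lm:flow}(3) concludes the proof.
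\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:main}]
We show that each hypothesis, for small $\epsilon$, places the metric in $\cAF_\delta$. Suppose that some $x\in\Sigma_0$ has $\mu(x)\geq\delta$ and $\inj(x)\geq\delta$.

(1) Take a sequence of such examples with $\epsilon\to0$. After passing to a subsequence, the hyperbolic surfaces based at $x$ converge to the thrice-punctured sphere, and the differentials $q$ converge to a non-zero holomorphic quadratic differential of bounded hyperbolic norm. This differential has at most simple poles at the three punctures, which is impossible.

(2) By the Gauss-Bonnet formula, $2\pi|\chi(S)|-\mathrm{Area}(\Sigma_0)=\int\mu^2$. Since $\mu$ is $C$-Lipschitz, this integral is at least $c\delta^4$.

(3) Lift $x$ to $\tilde x\in\mathbb H^3$, and let $\varrho$ be the distance to $\tilde x$ in $\mathbb H^3$. Along a geodesic of the lifted surface, the bound $\mu<1$ gives $(\cosh\varrho)''\geq\cosh\varrho-\sinh\varrho=e^{-\varrho}$. The other lifts of $x$ are at intrinsic distance at least $2\delta$ from $\tilde x$, so they satisfy $\varrho\geq\delta$. The ball $\{\varrho<\delta/2\}$ therefore embeds in $M$. It contains the convex hull of the intrinsic disc of radius $\delta/3$ around $\tilde x$. These discs lie in a compact family, none of whose members is totally geodesic, so the volume of this hull is bounded below in terms of $\delta$. The hull projects into the convex core, because $\Sigma_0$ lies in the convex core.
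\end{proof}

\subsection{Degeneration at the critical mean curvature}

\begin{proof}[Proof of Theorem \ref{tm:critical}]
By symmetry we may take $t\geq0$. The bound on $f$ follows from Lemma \ref{lm:lapse} and Proposition \ref{pr:margin} for $t\leq T$, and from Lemma \ref{lm:flow}(2) for $t\geq T$. By \eqref{eq:flow}, the conformal structure moves with Teichm\"uller speed at most $C\max f/\cosh t$. This proves (1). It also shows that it is enough to prove (2) for $t\in(t_c,T]$.

Take a sequence of conformal structures along which a pants decomposition is pinched. Using Section \ref{ssc:af}, choose almost-Fuchsian metrics over them with $\max\mu\to1$. By the proof of Corollary \ref{cr:main}(1), they belong to $\cAF_{\delta_j}$ for a sequence $\delta_j\to0$. The maximum of $\mu$ is reached on some neck, for which $|p|\to1$ at $t=0$. After multiplying $q$ by a unit complex number, we may assume that $p\to1$. Then $\chi\to0$ at $t=0$, so
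$$ |\lambda|=o(a_0)~. $$

For this neck, $|1+n_-|>\eta$ on all of $[0,T]$. Indeed, at a first time with $|1+n_-|=\eta$ we would have $w_-\geq c$ and $a\leq C|\lambda|$, so $w_-/a\geq c/|\lambda|$. But Lemma \ref{lm:conserved} gives $w_-/a\leq C/a_0$ at that time.

Now fix $t\in(t_c,T]$. Since $m\leq m_c$, we have $|1+n_+|\geq1-e^{t_c-t}$, so $|\chi|$ is bounded below. By \eqref{eq:lambda}, $a=O(|\lambda|)=o(a_0)$. So the ratio of the hyperbolic lengths of $\gamma$ on $\Sigma_t$ and on $\Sigma_0$ tends to $0$. A $k$-quasiconformal map changes hyperbolic lengths by a factor at most $k$ (see \cite{wolpert}), so the Teichm\"uller distance tends to infinity.
\end{proof}

\begin{remark}
In this sequence, fix instead $t\in(0,t_c)$. By part (1) the ratio $a/a_0$ is bounded below, so $\chi\to0$ and $p\to e^t$. At the center of the neck, the principal curvatures of the leaf of mean curvature $H=2\tanh t$ therefore tend to $-1$ and $1+H$. In particular the leaves need not have principal curvatures in $(-1,1)$, as they do in \cite{CMS}, and $m$ can come arbitrarily close to $m_c$.
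\end{remark}

\begin{thebibliography}{99}

\bibitem{buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem{CMS} D. Choudhury, F. Mazzoli and A. Seppi, \emph{Quasi-Fuchsian manifolds close to the Fuchsian locus are foliated by constant mean curvature surfaces}, arXiv:2204.05736.

\bibitem{dCD} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. 277 (1983), 685--709.

\bibitem{DIK} J. Dorfmeister, J. Inoguchi and S. Kobayashi, \emph{Constant mean curvature surfaces in hyperbolic 3-space via loop groups}, arXiv:1108.1641.

\bibitem{epstein} C. Epstein, \emph{The hyperbolic Gauss map and quasiconformal reflections}, J. Reine Angew. Math. 372 (1986), 96--135.

\bibitem{HLZ} Z. Huang, L. Lin and Z. Zhang, \emph{Modified mean curvature flow and CMC foliation conjecture in almost Fuchsian manifolds}, arXiv:2311.04298.

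\bibitem{HW} Z. Huang and B. Wang, \emph{Complex length of short curves and minimal fibrations of hyperbolic 3-manifolds fibering over the circle}, arXiv:1512.03858.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and particles in 3-manifolds}, Geom. Dedicata 126 (2007), 187--254.

\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant curvature foliations in asymptotically hyperbolic spaces}, Rev. Mat. Iberoam. 27 (2011), 303--333.

\bibitem{moncrief} V. Moncrief, \emph{Reduction of the Einstein equations in $2+1$ dimensions to a Hamiltonian system over Teichm\"uller space}, J. Math. Phys. 30 (1989), 2907--2914.

\bibitem{NSS} M.-T. Nguyen, J.-M. Schlenker and A. Seppi, \emph{Weakly almost-Fuchsian manifolds are nearly-Fuchsian}, arXiv:2501.12277.

\bibitem{SS} C. Scarinci and J.-M. Schlenker, \emph{Symplectic Wick rotations between moduli spaces of 3-manifolds}, arXiv:1411.4772.

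\bibitem{uhlenbeck} K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic 3-manifolds}, Seminar on minimal submanifolds, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 147--168.

\bibitem{wang:foliations} B. Wang, \emph{Foliations for quasi-Fuchsian 3-manifolds}, arXiv:0809.4057.

\bibitem{wang:stability} B. Wang, \emph{Stability of catenoids and helicoids in hyperbolic space}, arXiv:1608.02156.

\bibitem{wolpert} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. 109 (1979), 323--351.

\end{thebibliography}

\end{document}
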